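\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}_n}
\newcommand{\On}{\mathrm{O}_n}
\newcommand{\so}{\mathfrak{so}_n}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the macroscopic limit for the
Fokker-Planck model of swarming rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond and Frouvelle identified, in every dimension $n \geq 3$, the hydrodynamic
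limit of a Fokker-Planck equation for self-propelled rigid bodies which align
their attitudes. They also expressed its coefficients through the solution of an
elliptic system on a torus. We give a short proof of both results, which is the
same for all $n$ and rests on two observations. First, the generalized collision
invariant is equivariant under the whole orthogonal group, so that coordinate
reflections and permutations can replace representation theory. Second, the
matrix potential of the elliptic system is minus the Hessian of the logarithm of
Weyl's density, and it is obtained by differentiating a scalar identity.
\end{abstract}

\medskip
\noindent
{\bf Key words:} body-attitude alignment, Fokker-Planck equation, hydrodynamic
limit, generalized collision invariant, orthogonal group, Weyl integration
formula.

\medskip
\noindent
{\bf AMS Subject classification:} 22E70, 35Q84, 35Q92, 82C22, 82C40.

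\section{Introduction}

This paper deals with a kinetic model of rigid bodies which move at constant
speed in $\R^n$ and tend to adopt, up to noise, the mean attitude of their
neighbors. At large scales, such a swarm is described by a first-order system for
its density and mean attitude, known as the Self-Organized Hydrodynamics for
Body-attitude coordination (SOHB). This system was derived for $n=3$ in
\cite{DFM,DFMT}, and for all $n \geq 3$ from a relaxation (BGK) model in
\cite{DDF}. For the Fokker-Planck model and all $n \geq 3$, the derivation and
the formulas for the coefficients are due to Degond and Frouvelle
\cite[Theorems 3.2 and 3.3]{DF}. We know of no other proof of these two theorems,
and our purpose is to give a much simpler one. As in \cite{DF}, the convergence
of the kinetic solutions is a hypothesis, and the problem is to identify the
limit.

The equation for the mean attitude is obtained by testing the kinetic equation
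against a matrix-valued function $\mu$ on the rotation group $\SO$, the
generalized collision invariant (GCI). This function is only known as the
solution of a Poisson equation, which raises two difficulties. The first is to
find the tensorial form of its moments. In \cite[Sect.~7]{DF} this is done by
decomposing tensor spaces into irreducible representations of $\SO$, with a
separate discussion of each dimension $n \leq 6$ and substantial extra work for
$n=4$. We observe that $\mu$ is equivariant under the full orthogonal group
$\On$. After one symmetric matrix has been diagonalized, reflections and
permutations of the coordinates then give the moments at once
(Lemma~\ref{lem:moments}). The second difficulty is to reduce the Poisson
equation to a system in the rotation angles. In \cite[Sect.~6 and App.~A]{DF}
this takes commutator computations in adapted bases of the Lie algebra, and the
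well-posedness of the system is reached through Sobolev spaces of equivariant
maps. We instead expand $\mu$ on the gradients of the rotation angles. The
Laplacian commutes with left-invariant derivatives, so only its action on scalar
functions of the angles is needed (Lemma~\ref{lem:angles}). The only results we
quote, beyond linear algebra and calculus on manifolds, are the solvability of
Poisson's equation on a compact manifold and Weyl's integration formula.

Several ingredients come from earlier work. GCI were introduced in \cite{DM} for
the Vicsek model \cite{Vicsek}, for which convergence was later proved in
\cite{JXZ}. Our overall scheme (equilibria, mass conservation, GCI) is that of
\cite{DM,DFM,DF}. We take from \cite{DF} the map $\mu$, its components $\alpha$
on the maximal torus, the deduction of its symmetries from uniqueness, and the
use of its oddness under transposition. Conjugation by matrices of determinant
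$-1$ was used in \cite{DDF} for $n=4$ in the BGK case, where the GCI is explicit,
and orthogonal symmetries serve to reduce the GCI of other models in
\cite{ABCD,DDF2}. Sign changes and permutations are a classical way of finding
isotropic tensors, and are applied to integrals over rotations in
\cite[Sect.~3]{DDFM}. The radial part of the Laplacian is classical as well: see
\cite[Ch.~II]{Helgason} and \cite{D} for scalar functions, and \cite{EFK,FP} for
equivariant ones. Finally, the appearance of a Hessian when a weighted Laplacian
is differentiated is familiar from Bakry-\'Emery theory \cite{BGL}.

Section~\ref{sec:model} fixes the notation and recalls the kinetic model.
Section~\ref{sec:hydro1} states the theorems and treats the equilibria and the
continuity equation. The GCI is constructed in Section~\ref{sec:gci}, and the
system it satisfies on the maximal torus is derived in Section~\ref{sec:torus}.
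The proof is completed in Section~\ref{sec:hydro2}, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and kinetic model}
\label{sec:model}

\subsection{The rotation group}

Let $n \geq 3$ and let $(\e_i)_{i=1}^n$ be the canonical basis of $\R^n$. For
real $n \times n$ matrices $X$, $Y$ and vectors $v$, $w$, we write
$$ X \cdot Y = \tfrac12 \Tr (X^T Y), \qquad X^\pm = \tfrac12 (X \pm X^T), \qquad
v \wedge w = v w^T - w v^T, \qquad F_{ij} = \e_i \wedge \e_j. $$
The $F_{ij}$ with $i<j$ form an orthonormal basis of the space $\so$ of
antisymmetric matrices, and $X \cdot F_{ij} = X^-_{ij}$.

We give $\SO$ the Riemannian metric induced by this inner product. Its tangent
space at $A$ is $T_A = A \, \so$, and $P_{T_A}$ is the orthogonal projection onto
it. The operators $\nabla$, $\nabla \cdot$ and $\Delta$ without subscript are
those of $\SO$. Scalar operators act entrywise on matrix-valued maps. The maps
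$$ A \mapsto A \Gamma \quad (\Gamma \in \SO), \qquad
A \mapsto g A g^T \quad (g \in \On), \qquad A \mapsto A^T $$
are linear isometries of the space of matrices and preserve $\SO$. They are thus
isometries of $\SO$. In particular, they commute with $\Delta$ and preserve the
normalized Riemannian measure $dA$, which is the Haar measure.

Consider a scalar function $\phi$ and a map $\chi$ with values in $\so$, defined
on $\SO$ or on a subset stable by conjugation. We call $\phi$ \emph{invariant}
and $\chi$ \emph{equivariant} if
$$ \phi(gAg^T) = \phi(A), \qquad \chi(gAg^T) = g \chi(A) g^T,
\qquad \forall g \in \On. $$
Note that $g$ may have determinant $-1$.

Write $n = 2p + \epsilon_n$ with $\epsilon_n \in \{0,1\}$. For
$\Theta = (\theta_1, \ldots, \theta_p) \in \R^p$, let
$$ H_k = F_{2k-1 \, 2k}, \qquad H(\Theta) = \sum_{k=1}^p \theta_k H_k, \qquad
A_\Theta = e^{-H(\Theta)}. $$
The matrix $A_\Theta$ rotates the plane
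$\Pi_k = \mathrm{Span} (\e_{2k-1}, \e_{2k})$ by the angle $\theta_k$, so that
\begin{equation}
\Tr A_\Theta = 2 \sum_{k=1}^p \cos \theta_k + \epsilon_n, \qquad
A_\Theta^- = - \sum_{k=1}^p \sin \theta_k \, H_k.
\label{eq:ATheta}
\end{equation}
These matrices form the standard maximal torus, and every rotation is conjugate
to one of them. For each signed permutation $W$ of the coordinates of $\R^p$,
there is $g \in \On$ such that
\begin{equation}
g H(\Theta) g^T = H(W \Theta), \quad \text{and hence} \quad
g A_\Theta g^T = A_{W \Theta}, \qquad \forall \Theta \in \R^p.
\label{eq:signed}
\end{equation}
Indeed, permuting the planes $\Pi_k$ permutes the angles, and reversing $\e_{2k}$
changes the sign of $\theta_k$. Let $\cT = [-\pi,\pi)^p$, viewed as a torus, and
$$ u_n(\Theta) = \prod_{1 \leq j<k \leq p} (\cos \theta_j - \cos \theta_k)^2 \,
\prod_{j=1}^p \Big( \sin^2 \frac{\theta_j}{2} \Big)^{\epsilon_n}. $$

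We will use two textbook results.

\medskip
\noindent
{\bf Poisson's equation} \cite[Ch.~4]{Aubin}. If $w>0$ and $h$ are smooth
functions on a compact connected Riemannian manifold without boundary, and
$\int h w = 0$, there is a unique smooth $\psi$ such that
$\nabla \cdot (w \nabla \psi) = h w$ and $\int \psi = 0$.

\medskip
\noindent
{\bf Weyl's integration formula} \cite[Theorems IX.9.4 and IX.9.5]{Simon}. There
is $\gamma_n>0$ such that every continuous invariant function $\phi$ satisfies
$$ \int_{\SO} \phi \, dA
= \gamma_n \int_{\cT} \phi(A_\Theta) \, u_n(\Theta) \, d\Theta. $$

\subsection{The scaled kinetic model}

The unknown $f^\varepsilon(x,A,t) \geq 0$ is the density of bodies with position
$x \in \R^n$ and attitude $A \in \SO$ at time $t \geq 0$. A body moves with
velocity $A \e_1$. The ratio of alignment to noise is a constant $\kappa>0$, and
$\varepsilon>0$ is the ratio of the microscopic to the macroscopic scale. The
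model, whose origin is explained in \cite[Sect.~2]{DF}, reads
\begin{equation}
\partial_t f^\varepsilon + A \e_1 \cdot \nabla_x f^\varepsilon
= \frac{1}{\varepsilon} Q(f^\varepsilon), \qquad
Q(f) = \Delta f - \kappa \nabla \cdot \big( f \, P_{T_A} \Gamma_f \big),
\label{eq:kin}
\end{equation}
where the mean attitude $\Gamma_f$ is the polar factor of the first moment of
$f$:
\begin{equation}
J_f = \int_{\SO} f A \, dA, \qquad \Gamma_f = (J_f J_f^T)^{-1/2} J_f.
\label{eq:polar}
\end{equation}
The condition $\det J_{f^\varepsilon} > 0$, which makes
$\Gamma_{f^\varepsilon}$ a rotation, is part of the notion of solution.

\section{Hydrodynamic limit (I): statements and first steps}
\label{sec:hydro1}

\subsection{The two theorems}

The von Mises distribution centered at $\Gamma \in \SO$ is the probability
density
$$ M_\Gamma(A) = \frac{1}{Z} e^{\kappa \, \Gamma \cdot A}, \qquad
Z = \int_{\SO} e^{\kappa \Tr A / 2} \, dA. $$
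For a vector field $\Omega$ and a matrix field $\Gamma$, we set
$(\nabla_x \wedge \Omega)_{ij} = \partial_{x_i} \Omega_j - \partial_{x_j}
\Omega_i$ and $(\nabla_x \cdot \Gamma)_j = \sum_i \partial_{x_i} \Gamma_{ij}$.

\begin{theorem}
Let $f^\varepsilon$ be smooth solutions of \eqref{eq:kin}, \eqref{eq:polar} which
converge to $f^0$ as $\varepsilon \to 0$, in $C^1$ on compact subsets of
$\R^n \times \SO \times [0,\infty)$. Then
$$ f^0(x,A,t) = \rho(x,t) \, M_{\Gamma(x,t)}(A), $$
where $\rho \geq 0$, $\Gamma$ takes its values in $\SO$, and $\rho$ and
$\rho \Gamma$ are $C^1$. With $\Omega_1 = \Gamma \e_1$, we have
\begin{align}
& \partial_t \rho + \nabla_x \cdot (c_1 \rho \, \Omega_1) = 0,
\label{eq:mass} \\
& \rho \big( \partial_t \Gamma + c_2 (\Omega_1 \cdot \nabla_x) \Gamma \big)
= \mathbb{W} \Gamma,
\label{eq:attitude}
\end{align}
where
$$ \mathbb{W} = - c_3 \nabla_x \rho \wedge \Omega_1 - c_4 \rho \Big[ \big( \Gamma
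(\nabla_x \cdot \Gamma) \big) \wedge \Omega_1 + \nabla_x \wedge \Omega_1 \Big], $$
and the constants $c_1, \ldots, c_4$ depend only on $n$ and $\kappa$.
\label{thm:limit}
\end{theorem}

\begin{remark}
(i) In \cite{DF} the convergence is assumed to be as smooth as needed, and the
theorem says that $C^1$ is enough. Our convention for $\nabla_x \cdot \Gamma$ is
the one used in the computations of \cite[Sect.~7.3]{DF}.

\noindent
(ii) Where $\rho = 0$, the value of $\Gamma$ is arbitrary. There
$\nabla_x \rho = 0$, because $\rho \geq 0$. Each term of \eqref{eq:attitude} then
has a vanishing factor, and the equation is read as $0=0$.
\label{rem:vacuum}
\end{remark}

To express the constants, let
$m(\Theta) = e^{\kappa \Tr A_\Theta / 2} \, u_n(\Theta)$, and consider the
following system for a periodic map
$\alpha = (\alpha_1, \ldots, \alpha_p) \colon \cT \to \R^p$:
\begin{multline}
- \nabla_\Theta \cdot (m \nabla_\Theta \alpha_\ell) + m \sum_{k \neq \ell} \Big(
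\frac{\alpha_\ell - \alpha_k}{1 - \cos (\theta_\ell - \theta_k)} +
\frac{\alpha_\ell + \alpha_k}{1 - \cos (\theta_\ell + \theta_k)} \Big) \\
+ \epsilon_n m \frac{\alpha_\ell}{1 - \cos \theta_\ell} = m \sin \theta_\ell,
\qquad \ell = 1, \ldots, p.
\label{eq:system}
\end{multline}
Let $\cR$ be the set of vectors $r \in \R^p$ such that $r \cdot \Theta$ is one of
the forms $\theta_j \pm \theta_k$ ($j<k$) or, if $n$ is odd, $\theta_j$. Since
$(\cos a - \cos b)^2 = (1 - \cos(a-b)) (1 - \cos(a+b))$, we have
\begin{equation}
u_n(\Theta) = 2^{- p \epsilon_n} \prod_{r \in \cR}
\big( 1 - \cos (r \cdot \Theta) \big).
\label{eq:product}
\end{equation}
Hence each denominator in \eqref{eq:system} cancels a factor of $m$, and the
coefficients of the system are smooth on the whole of $\cT$.

\begin{theorem}
(i) System \eqref{eq:system} has a unique smooth periodic solution $\alpha$. It
commutes with all signed permutations. It is also the unique variational solution
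in the sense of \cite{DF} (recalled in Section~\ref{subsec:system}).

\noindent
(ii) We have $\int (\sum \alpha_k \sin \theta_k) \, m \, d\Theta > 0$, and the
constants of Theorem~\ref{thm:limit} are
\begin{equation}
c_1 = \frac{\int (2 \sum \cos \theta_k + \epsilon_n) \, m \, d\Theta}
{n \int m \, d\Theta}, \quad
c_2 = \frac{n \sigma_1 - 4 \sigma_2}{n^2-4}, \quad
c_3 = \frac{1}{\kappa}, \quad
c_4 = \frac{\sigma_1 - n \sigma_2}{n^2-4},
\label{eq:constants}
\end{equation}
with
$$ \sigma_1 = \frac{\int (\sum \alpha_k \sin \theta_k)
(2 \sum \cos \theta_k + \epsilon_n) \, m \, d\Theta}
{\int (\sum \alpha_k \sin \theta_k) \, m \, d\Theta}, \qquad
\sigma_2 = \frac{\int (\sum \alpha_k \sin \theta_k \cos \theta_k) \, m \,
d\Theta}{\int (\sum \alpha_k \sin \theta_k) \, m \, d\Theta}. $$
Here $\Theta$ ranges over $\cT$ and $k$ from $1$ to $p$.
\label{thm:constants}
\end{theorem}

\subsection{Equilibria and continuity equation}

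We write $M = M_{\mathrm{I}}$ and
$\langle \phi \rangle = \int_{\SO} \phi \, M \, dA$. The function $M$ is
invariant, $M(A^T) = M(A)$ and $M_\Gamma(A \Gamma) = M(A)$. For invariant $\phi$,
Weyl's formula becomes
\begin{equation}
\langle \phi \rangle = \frac{\int_{\cT} \phi(A_\Theta) \, m \, d\Theta}
{\int_{\cT} m \, d\Theta}.
\label{eq:weyl}
\end{equation}
Since $\nabla \log M_\Gamma = \kappa P_{T_A} \Gamma$, we also have
\begin{equation}
Q(f) = \nabla \cdot \big( M_{\Gamma_f} \nabla (f / M_{\Gamma_f}) \big).
\label{eq:Q}
\end{equation}

\begin{lemma}
With $c_1$ given by \eqref{eq:constants}, we have $J_{M_\Gamma} = c_1 \Gamma$ and
$c_1 > 0$.
\label{lem:c1}
\end{lemma}

\begin{proof}
The matrix $\langle A \rangle$ commutes with every $g \in \On$, so it is a
multiple of $\mathrm{I}$. Its trace is $n c_1$ by \eqref{eq:weyl}. Hence
$J_{M_\Gamma} = \langle A \rangle \Gamma = c_1 \Gamma$. Next, $\int A \, dA$ is
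unchanged by right multiplication by any rotation, so it vanishes. Therefore
$n Z c_1 = \int \Tr A \, (e^{\kappa \Tr A / 2} - 1) \, dA$, and this integrand is
nonnegative and not identically zero.
\end{proof}

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:limit}, $f^0 = \rho M_\Gamma$, where
$\rho \geq 0$ and $\rho \Gamma$ are $C^1$ and satisfy \eqref{eq:mass}. On the set
$\{ \rho > 0 \}$, $\Gamma$ is $C^1$ and $\Gamma_{f^\varepsilon} \to \Gamma$.
\label{prop:equilibria}
\end{proposition}

\begin{proof}
Fix $(x,t)$ and put $M^\varepsilon = M_{\Gamma_{f^\varepsilon}}$. Multiplying
\eqref{eq:kin} by $\varepsilon f^\varepsilon / M^\varepsilon$, integrating and
using \eqref{eq:Q}, we get
$$ \int_{\SO} | \nabla (f^\varepsilon / M^\varepsilon) |^2 \, M^\varepsilon \, dA
= O(\varepsilon). $$
By compactness, $\Gamma_{f^\varepsilon}$ tends to some $\Gamma \in \SO$ along a
sequence $\varepsilon \to 0$. In the limit, $f^0 / M_\Gamma$ has zero gradient,
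so it is a constant $\rho \geq 0$. As functions of $(x,t)$,
$\rho = \int f^0 \, dA$ and $c_1 \rho \Gamma = J_{f^0}$ are $C^1$. Where
$\rho>0$, it follows that $\Gamma$ is $C^1$ and equals $\Gamma_{f^0}$, which is
the limit of $\Gamma_{f^\varepsilon}$ by \eqref{eq:polar}. Finally, integrating
\eqref{eq:kin} in $A$ gives
$\partial_t \int f^\varepsilon dA + \nabla_x \cdot (J_{f^\varepsilon} \e_1) = 0$,
whose limit is \eqref{eq:mass}.
\end{proof}

\section{The generalized collision invariant: existence and symmetries}
\label{sec:gci}

Let $\cL \psi = M^{-1} \nabla \cdot (M \nabla \psi)$. By Lemma~\ref{lem:c1},
$\langle A^- \rangle = 0$. Solving Poisson's equation entry by entry, we find a
unique smooth map $\mu \colon \SO \to \so$ such that
\begin{equation}
\cL \mu = A^-, \qquad \int_{\SO} \mu \, dA = 0.
\label{eq:mu}
\end{equation}

\begin{proposition}
(i) The map $\mu$ is equivariant under $\On$, and $\mu(A^T) = - \mu(A)$.

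\noindent
(ii) We have $\langle A^- \cdot \mu \rangle < 0$.

\noindent
(iii) If $f \colon \SO \to \R$ is smooth and $\det J_f > 0$, then
$\int_{\SO} Q(f) \, \mu (A \Gamma_f^T) \, dA = 0$.
\label{prop:mu}
\end{proposition}

\begin{proof}
(i) Conjugation by $g \in \On$ and transposition are isometries which preserve
$M$, so they commute with $\cL$. Hence $A \mapsto g^T \mu(gAg^T) g$ and
$A \mapsto - \mu(A^T)$ both solve \eqref{eq:mu}, and are equal to $\mu$.

(ii) By Green's formula, $\langle A^- \cdot \mu \rangle = \langle \cL \mu \cdot
\mu \rangle = - \sum_{i<j} \langle |\nabla \mu_{ij}|^2 \rangle$, and $\mu$ is not
constant since $\cL \mu \neq 0$.

(iii) Let $\tilde f(A) = f(A \Gamma_f)$. We use \eqref{eq:Q}, replace $A$ by
$A \Gamma_f$ and integrate by parts twice. The integral becomes
$$ \int_{\SO} \nabla \cdot \big( M \nabla (\tilde f / M) \big) \, \mu \, dA
= \int_{\SO} \tilde f \, \cL \mu \, dA = \int_{\SO} \tilde f \, A^- \, dA
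= (J_f \Gamma_f^T)^-. $$
This vanishes because $J_f \Gamma_f^T = (J_f J_f^T)^{1/2}$ is symmetric.
\end{proof}

\begin{remark}
In \cite[Sect.~7.4.1]{DF}, the symmetry under
$\mathrm{O}_4 \setminus \mathrm{SO}_4$ is said to be lost in passing from the BGK
model to the Fokker-Planck model. Point (i) shows that it persists. This is why
$n=4$ will need no special treatment.
\end{remark}

\section{The generalized collision invariant on the maximal torus}
\label{sec:torus}

\subsection{Definition of \texorpdfstring{$\alpha$}{alpha}}

\begin{lemma}
If an equivariant map $\chi$ is defined at $A_\Theta$, then $\chi(A_\Theta)$ is a
linear combination of $H_1, \ldots, H_p$.
\label{lem:blocks}
\end{lemma}

\begin{proof}
The orthogonal matrix equal to $-\mathrm{I}$ on $\Pi_k$ and to $\mathrm{I}$ on
$\Pi_k^\perp$ commutes with $A_\Theta$, hence with $\chi(A_\Theta)$. So
$\chi(A_\Theta)$ preserves $\Pi_k$ and $\Pi_k^\perp$ for each $k$. It is thus
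block diagonal, with antisymmetric blocks.
\end{proof}

We may therefore define a smooth periodic map $\alpha \colon \cT \to \R^p$ by
\begin{equation}
\mu(A_\Theta) = \sum_{k=1}^p \alpha_k(\Theta) H_k = H \big( \alpha(\Theta) \big).
\label{eq:alpha}
\end{equation}
By \eqref{eq:signed} and the equivariance of $\mu$, we have
$\alpha (W \Theta) = W \alpha (\Theta)$ for every signed permutation $W$.

\subsection{The rotation angles and their gradients}

Let $U \subset \SO$ be the open set of rotations with $n$ distinct complex
eigenvalues, and let $\cC = \{ \pi > \theta_1 > \cdots > \theta_p > 0 \}$. By
\eqref{eq:signed}, each $A \in U$ can be written $g A_\Theta g^T$ with
$g \in \On$ and $\Theta \in \cC$. The $e^{i \theta_k}$ are the eigenvalues of $A$
in the upper half-plane, and they are simple. Thus $\Theta = \vartheta(A)$ for a
smooth map $\vartheta = (\vartheta_1, \ldots, \vartheta_p) \colon U \to \cC$. The
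smooth invariant functions on $U$ are the $\varphi \circ \vartheta$ with
$\varphi \in C^\infty(\cC)$.

For a smooth scalar function $\phi$ on $U$, let
$D \phi (A) = A^T \nabla \phi (A) \in \so$. Equivalently,
\begin{equation}
D \phi (A) \cdot X = \frac{d}{ds} \phi (A e^{sX}) \Big|_{s=0},
\qquad \forall X \in \so.
\label{eq:D}
\end{equation}
This formula shows that $D \phi$ is equivariant when $\phi$ is invariant. As
$\Delta$ commutes with right translations, it also shows that
$\Delta D \phi = D \Delta \phi$. We set
$$ E_k = - D \vartheta_k, \qquad k = 1, \ldots, p. $$

\begin{lemma}
(i) For $\Theta \in \cC$, we have $E_k(A_\Theta) = H_k$ and
$\nabla \vartheta_k (A_\Theta) = \partial_{\theta_k} A_\Theta$.

\noindent
(ii) For $\varphi \in C^\infty(\cC)$, we have $\cL (\varphi \circ \vartheta) =
\big( m^{-1} \nabla_\Theta \cdot (m \nabla_\Theta \varphi) \big) \circ
\vartheta$.

\noindent
(iii) We have $\Delta E_k = \sum_{\ell=1}^p \big( (\partial_{\theta_\ell}
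\partial_{\theta_k} \log u_n) \circ \vartheta \big) \, E_\ell$.
\label{lem:angles}
\end{lemma}

\begin{proof}
(i) Multiplying $A_\Theta$ by $e^{s H_\ell}$ changes $\theta_\ell$ into
$\theta_\ell - s$, so \eqref{eq:D} gives
$E_k(A_\Theta) \cdot H_\ell = \delta_{k \ell}$. As $E_k$ is equivariant,
Lemma~\ref{lem:blocks} yields $E_k(A_\Theta) = H_k$. Then
$\nabla \vartheta_k (A_\Theta) = - A_\Theta H_k = \partial_{\theta_k} A_\Theta$.

(ii) By (i) and equivariance,
$\nabla \vartheta_j \cdot \nabla \vartheta_k = E_j \cdot E_k = \delta_{jk}$ on
$U$. If $\psi \in C_c^\infty(\cC)$, then $\psi \circ \vartheta$ has compact
support in $U$, and Green's formula gives
$$ \big\langle \cL (\varphi \circ \vartheta) \, (\psi \circ \vartheta)
\big\rangle = - \big\langle (\nabla_\Theta \varphi \cdot \nabla_\Theta \psi)
\circ \vartheta \big\rangle. $$
Both integrands, extended by zero outside $U$, are invariant, and we apply
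\eqref{eq:weyl} to them. Up to a null set, $\cT$ is the disjoint union of the
images of $\cC$ by the signed permutations, and these images contribute equally.
Therefore
$$ \int_{\cC} \cL (\varphi \circ \vartheta) (A_\Theta) \, \psi \, m \, d\Theta
= - \int_{\cC} \nabla_\Theta \varphi \cdot \nabla_\Theta \psi \, m \, d\Theta
= \int_{\cC} \nabla_\Theta \cdot (m \nabla_\Theta \varphi) \, \psi \, d\Theta. $$
Since $\psi$ is arbitrary and $m>0$ on $\cC$, this proves (ii).

(iii) The proof of (ii) is also valid for $\kappa = 0$, where $\cL = \Delta$ and
$m = u_n$. With $\varphi = \theta_k$, it gives
$$ \Delta \vartheta_k = (\partial_{\theta_k} \log u_n) \circ \vartheta. $$
We apply $-D$ to this identity, and use $D \Delta = \Delta D$ on the left and the
chain rule on the right.
\end{proof}

\subsection{Derivation and unique solvability of the system for
\texorpdfstring{$\alpha$}{alpha}}
\label{subsec:system}

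\begin{proposition}
The map $\alpha$ defined by \eqref{eq:alpha} solves \eqref{eq:system} on $\cT$.
\label{prop:system}
\end{proposition}

\begin{proof}
Put $a_k = \alpha_k \circ \vartheta$. Then $\mu = \sum_k a_k E_k$ on $U$, because
both sides are equivariant and agree at $A_\Theta$ for $\Theta \in \cC$. By
Leibniz's rule,
$$ \cL (a_k E_k) = (\cL a_k) E_k + a_k \Delta E_k
+ \big( (2 \nabla a_k + a_k \nabla \log M) \cdot \nabla \big) E_k. $$
The last term vanishes at $A_\Theta$. Indeed, $a_k$ and $M$ are functions of
$\vartheta$, so by Lemma~\ref{lem:angles}~(i) this term is a linear combination
of the derivatives $\partial_{\theta_j} (E_k(A_\Theta))$, and $E_k(A_\Theta)$ is
constant. The other two terms are given by Lemma~\ref{lem:angles}~(ii) and (iii).
In view of \eqref{eq:ATheta}, the components of the equation $\cL \mu = A^-$
along $H_1, \ldots, H_p$ thus read
\begin{equation}
- \nabla_\Theta \cdot (m \nabla_\Theta \alpha)
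- m \, (\nabla_\Theta^2 \log u_n) \, \alpha
= m \, (\sin \theta_\ell)_{\ell=1}^p \qquad \text{on } \cC,
\label{eq:hessian}
\end{equation}
where $\nabla_\Theta^2$ denotes the Hessian matrix. The second derivative of
$\log (1 - \cos s)$ is $-1/(1 - \cos s)$, so \eqref{eq:product} gives
\begin{equation}
- (\nabla_\Theta^2 \log u_n) \, \alpha
= \sum_{r \in \cR} \frac{r \cdot \alpha}{1 - \cos (r \cdot \Theta)} \, r.
\label{eq:potential}
\end{equation}
Hence \eqref{eq:hessian} is exactly \eqref{eq:system}. Signed permutations are
orthogonal maps which preserve $m$ and $u_n$ and commute with $\alpha$, so they
commute with each of the three terms of \eqref{eq:hessian}. The system therefore
holds on all the images of $\cC$, and on $\cT$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}~(i)]
Only the uniqueness statements remain. For smooth periodic maps
$\beta, \tau \colon \cT \to \R^p$, let
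$$ \cA (\beta, \tau) = \int_{\cT} \Big( \sum_{\ell=1}^p \nabla_\Theta \beta_\ell
\cdot \nabla_\Theta \tau_\ell + \sum_{r \in \cR}
\frac{(r \cdot \beta) (r \cdot \tau)}{1 - \cos (r \cdot \Theta)} \Big) \, m \,
d\Theta. $$
As $\cR$ spans $\R^p$ for $n \geq 3$ and $1 - \cos \leq 2$, there is $c>0$ such
that $\cA(\tau,\tau) \geq c \int |\tau|^2 m \, d\Theta$. By \eqref{eq:potential}
and an integration by parts, any smooth periodic solution $\beta$ of
\eqref{eq:system} satisfies
\begin{equation}
\cA (\beta, \tau) = \int_{\cT} \sum_{\ell=1}^p \tau_\ell \sin \theta_\ell \, m \,
d\Theta
\label{eq:weak}
\end{equation}
for all smooth periodic $\tau$. Thus $\cA (\beta - \alpha, \beta - \alpha) = 0$
and $\beta = \alpha$.

In \cite[Sect.~6.3]{DF}, a variational solution is an element $\beta$ of a space
$\mathcal{V}$ which satisfies \eqref{eq:weak} for all $\tau \in \mathcal{V}$.
This space is the completion of the smooth periodic maps commuting with the Weyl
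group, which is a group of signed permutations. Its squared norm is
$\cA(\tau,\tau) + \int |\tau|^2 m \, d\Theta$ with $m$ replaced by $u_n$. This is
equivalent to $\cA(\tau,\tau)$, since $m / u_n$ lies between two positive
constants. Our $\alpha$ belongs to $\mathcal{V}$, and by density it satisfies
\eqref{eq:weak} for all $\tau \in \mathcal{V}$. It is the only such element
because $\cA$ is positive definite on $\mathcal{V}$.
\end{proof}

\section{Hydrodynamic limit (II): end of the proof}
\label{sec:hydro2}

\subsection{Two moments of the generalized collision invariant}

The maps $A^-$ and $A^+ A^- = \frac12 (A^2)^-$ are equivariant. By
\eqref{eq:ATheta} and \eqref{eq:alpha}, at $A = A_\Theta$ we have
$A^- \cdot \mu = - \sum \alpha_k \sin \theta_k$ and
$(A^+ A^-) \cdot \mu = - \sum \alpha_k \sin \theta_k \cos \theta_k$. Thanks to
\eqref{eq:weyl}, the inequality in Theorem~\ref{thm:constants}~(ii) is therefore
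Proposition~\ref{prop:mu}~(ii), and
\begin{equation}
\sigma_1 = \frac{\langle (\Tr A) \, A^- \cdot \mu \rangle}
{\langle A^- \cdot \mu \rangle}, \qquad
\sigma_2 = \frac{\langle (A^+ A^-) \cdot \mu \rangle}
{\langle A^- \cdot \mu \rangle}.
\label{eq:sigma}
\end{equation}

\begin{lemma}
Let $c_2$ and $c_4$ be given by \eqref{eq:constants}. There is $\lambda \neq 0$
such that, for all antisymmetric $P$ and all symmetric $S$,
\begin{align}
\big\langle (A \cdot P) \, \mu \big\rangle &= \lambda P,
\label{eq:moment1} \\
\big\langle (A \cdot S) (A \cdot P) \, \mu \big\rangle
&= \lambda \Big( \frac{c_2}{2} (\Tr S) P - c_4 (SP + PS) \Big).
\label{eq:moment2}
\end{align}
\label{lem:moments}
\end{lemma}

\begin{proof}
We repeatedly make the change of variables $A \to gAg^T$ with $g \in \On$. When
$g$ is a permutation matrix, it shows that, for any equivariant $\chi$, the
number $\langle \chi_{ij} \mu_{ij} \rangle$ is the same for all $i \neq j$. Hence
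\begin{equation}
\langle \chi \cdot \mu \rangle = \frac{n(n-1)}{2} \,
\langle \chi_{12} \, \mu_{12} \rangle.
\label{eq:average}
\end{equation}
In particular $\lambda := \langle A^-_{12} \, \mu_{12} \rangle$ is nonzero, by
Proposition~\ref{prop:mu}~(ii). In the same way, for $i \neq j$, the number
$\langle A_{qq} A^-_{ij} \mu_{ij} \rangle$ depends only on whether $q$ belongs to
$\{i,j\}$ (note that $A^-_{ij} \mu_{ij}$ is symmetric in $i$ and $j$). So we can
define $a$ and $b$ by
\begin{equation}
\langle A_{qq} \, A^-_{ij} \, \mu_{ij} \rangle =
\begin{cases}
\lambda a & \text{if } q \notin \{i,j\}, \\
\lambda (a - 2b) & \text{if } q \in \{i,j\}.
\end{cases}
\label{eq:ab}
\end{equation}

We first prove the lemma with $(a,b)$ in place of $(c_2,c_4)$. Conjugating $P$
and $S$ by $g$ conjugates both sides of each identity by $g$. We may thus assume
that $S = \mathrm{diag} (s_1, \ldots, s_n)$ and then, by linearity, that
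$P = F_{ij}$ with $i \neq j$. In this case,
$$ A \cdot P = A^-_{ij}, \qquad A \cdot S = \frac12 \sum_{q=1}^n s_q A_{qq},
\qquad SP + PS = (s_i + s_j) F_{ij}. $$
Consider the $(k,\ell)$ entries of the two identities, with $k \neq \ell$. If
$\{k,\ell\} \neq \{i,j\}$, some index belongs to exactly one of these two pairs.
Let $g$ be the reflection which reverses the corresponding basis vector. It
changes the sign of $A^-_{ij} \mu_{k \ell}$ and preserves every $A_{qq}$, so the
left-hand sides vanish, as do the right-hand sides. For $(k,\ell) = (i,j)$, the
left-hand sides equal $\lambda$ and, by \eqref{eq:ab},
$\lambda \big( \frac{a}{2} \Tr S - b (s_i + s_j) \big)$, as required.

It remains to compute $a$ and $b$. Summing \eqref{eq:ab} over $q$ gives
$$ \big\langle (\Tr A) \, A^-_{12} \, \mu_{12} \big\rangle
= \lambda (na - 4b). $$
Next, we apply the identity just proved to $S = \e_1 \e_q^T + \e_q \e_1^T$ and
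$P = F_{q2}$. Its $(1,2)$ entry shows that
$\langle A^+_{1q} A^-_{q2} \, \mu_{12} \rangle$ equals $\lambda (a - 2b)$ for
$q=1$, zero for $q=2$, and $- \lambda b$ for $q \geq 3$ (in the last case,
$\Tr S = 0$ and $SP + PS = F_{12}$). Summing over $q$ gives
$$ \big\langle (A^+ A^-)_{12} \, \mu_{12} \big\rangle = \lambda (a - nb). $$
By \eqref{eq:sigma} and \eqref{eq:average}, these two relations say that
$na - 4b = \sigma_1$ and $a - nb = \sigma_2$. Since $n^2 \neq 4$, we conclude
that $a = c_2$ and $b = c_4$.
\end{proof}

\subsection{The equation for the mean attitude}

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:limit}, Eq.~\eqref{eq:attitude} holds
with the constants \eqref{eq:constants}.
\label{prop:attitude}
\end{proposition}

\begin{proof}
By Remark~\ref{rem:vacuum}~(ii), we may fix a point $(x,t)$ where $\rho > 0$. We
multiply \eqref{eq:kin} by $\mu (A \Gamma_{f^\varepsilon}^T)$ and integrate in
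$A$. The right-hand side vanishes by Proposition~\ref{prop:mu}~(iii). Letting
$\varepsilon \to 0$ and using Proposition~\ref{prop:equilibria}, we get
$$ \int_{\SO} \big[ (\partial_t + A \e_1 \cdot \nabla_x) (\rho M_\Gamma) \big] \,
\mu (A \Gamma^T) \, dA = 0. $$
For any derivative $\partial$ in $x$ or $t$, we have
$\partial (\rho M_\Gamma) = (\partial \rho + \kappa \rho \, A \cdot
\partial \Gamma) M_\Gamma$. We write $\Omega = \Omega_1$, introduce the
antisymmetric matrices $P_0 = (\partial_t \Gamma) \Gamma^T$ and
$P_j = (\partial_{x_j} \Gamma) \Gamma^T$, and replace $A$ by $A \Gamma$ in the
integral:
$$ \Big\langle \Big[ \partial_t \rho + \kappa \rho \, A \cdot P_0 + \sum_{j=1}^n
(A \Omega)_j \big( \partial_{x_j} \rho + \kappa \rho \, A \cdot P_j \big) \Big]
\mu \Big\rangle = 0. $$
Now $(A \Omega)_j = A \cdot (\e_j \wedge \Omega) + A \cdot S_j$, with
$S_j = \e_j \Omega^T + \Omega \e_j^T$. Since $\mu$ is odd under $A \to A^T$, only
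the odd terms in the square bracket contribute. This leaves
$$ \big\langle \big( A \cdot (\kappa \rho P_0 + \nabla_x \rho \wedge \Omega)
\big) \mu \big\rangle + \kappa \rho \sum_{j=1}^n \big\langle (A \cdot S_j)
(A \cdot P_j) \, \mu \big\rangle = 0. $$
We apply Lemma~\ref{lem:moments}, with $\Tr S_j = 2 \, \Omega \cdot \e_j$, and
divide by $\kappa \lambda$:
\begin{equation}
\rho \big( \partial_t \Gamma + c_2 (\Omega \cdot \nabla_x) \Gamma \big) \Gamma^T
= - \frac{1}{\kappa} \nabla_x \rho \wedge \Omega
+ c_4 \rho \sum_{j=1}^n (S_j P_j + P_j S_j).
\label{eq:almost}
\end{equation}
As $S_j P_j = - (P_j S_j)^T$, we have
$$ S_j P_j + P_j S_j = (P_j \e_j) \wedge \Omega + (P_j \Omega) \wedge \e_j. $$
From $P_j = - \Gamma \, \partial_{x_j} \Gamma^T$ we get
$\sum_j P_j \e_j = - \Gamma (\nabla_x \cdot \Gamma)$. From
$P_j \Omega = \partial_{x_j} \Omega$ we get
$\sum_j (P_j \Omega) \wedge \e_j = - \nabla_x \wedge \Omega$. The right-hand side
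of \eqref{eq:almost} is therefore $\mathbb{W}$, and multiplying on the right by
$\Gamma$ gives \eqref{eq:attitude}.
\end{proof}

Propositions~\ref{prop:equilibria} and \ref{prop:attitude} complete the proofs of
Theorems~\ref{thm:limit} and \ref{thm:constants}.

\section{Conclusion}
\label{sec:conclusion}

We have recovered the SOHB system and the coefficients of \cite{DF} by a single
argument for all $n \geq 3$. The form of the attitude equation depends on only
three features of the GCI: it is equivariant under $\On$, it is odd under
transposition, and $\langle A^- \cdot \mu \rangle \neq 0$. The computation of
Section~\ref{sec:hydro2} thus also applies to the BGK model of \cite{DDF}, whose
GCI is $A^-$. The Poisson equation is needed to compute $\alpha$, and its reduced
form \eqref{eq:hessian} involves the geometry of the group only through Weyl's
density. This suggests trying the same reduction for alignment models on other
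compact Lie groups.

\begin{thebibliography}{99}

\bibitem{ABCD}
P.~Aceves-S\'anchez, M.~Bostan, J.-A. Carrillo, and P.~Degond.
\newblock Hydrodynamic limits for kinetic flocking models of Cucker-Smale type.
\newblock {\em Math. Biosci. Eng.}, 16:7883--7910, 2019.

\bibitem{Aubin}
T.~Aubin.
\newblock {\em Some nonlinear problems in Riemannian geometry}.
\newblock Springer, 1998.

\bibitem{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\newblock {\em Analysis and geometry of Markov diffusion operators}.
\newblock Springer, 2014.

\bibitem{D}
P.~Degond.
\newblock Radial Laplacian on rotation groups.
\newblock arXiv:2302.00749, 2023.

\bibitem{DDF}
P.~Degond, A.~Diez, and A.~Frouvelle.
\newblock Body-attitude coordination in arbitrary dimension.
\newblock arXiv:2111.05614, 2021.

\bibitem{DDF2}
P.~Degond, A.~Diez, and A.~Frouvelle.
\newblock Swarming by curvature control in arbitrary dimension.
\newblock arXiv:2512.02800, 2025.

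\bibitem{DDFM}
P.~Degond, A.~Diez, A.~Frouvelle, and S.~Merino-Aceituno.
\newblock Phase transitions and macroscopic limits in a BGK model of
body-attitude coordination.
\newblock {\em J. Nonlinear Sci.}, 30:2671--2736, 2020.

\bibitem{DF}
P.~Degond and A.~Frouvelle.
\newblock Macroscopic limit of a Fokker-Planck model of swarming rigid bodies.
\newblock arXiv:2307.15560, 2023. (Section and theorem numbers refer to the arXiv
text.)

\bibitem{DFM}
P.~Degond, A.~Frouvelle, and S.~Merino-Aceituno.
\newblock A new flocking model through body attitude coordination.
\newblock {\em Math. Models Methods Appl. Sci.}, 27(6):1005--1049, 2017.

\bibitem{DFMT}
P.~Degond, A.~Frouvelle, S.~Merino-Aceituno, and A.~Trescases.
\newblock Quaternions in collective dynamics.
\newblock {\em Multiscale Model. Simul.}, 16(1):28--77, 2018.

\bibitem{DM}
P.~Degond and S.~Motsch.
\newblock Continuum limit of self-driven particles with orientation interaction.
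\newblock {\em Math. Models Methods Appl. Sci.}, 18(supp01):1193--1215, 2008.

\bibitem{EFK}
P.~Etingof, I.~Frenkel, and A.~Kirillov~Jr.
\newblock Spherical functions on affine Lie groups.
\newblock arXiv:hep-th/9407047, 1994.

\bibitem{FP}
L.~Feh\'er and B.~G. Pusztai.
\newblock Twisted spin Sutherland models from quantum Hamiltonian reduction.
\newblock arXiv:0711.4015, 2007.

\bibitem{Helgason}
S.~Helgason.
\newblock {\em Groups and geometric analysis}.
\newblock Academic Press, 1984.

\bibitem{JXZ}
N.~Jiang, L.~Xiong, and T.-F. Zhang.
\newblock Hydrodynamic limits of the kinetic self-organized models.
\newblock {\em SIAM J. Math. Anal.}, 48(5):3383--3411, 2016.

\bibitem{Simon}
B.~Simon.
\newblock {\em Representations of finite and compact groups}.
\newblock Graduate Studies in Mathematics 10. American Mathematical Society,
1996.

\bibitem{Vicsek}
T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen, and O.~Shochet.
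\newblock Novel type of phase transition in a system of self-driven particles.
\newblock {\em Phys. Rev. Lett.}, 75(6):1226, 1995.

\end{thebibliography}

\end{document}
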